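\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\term}[1]{\textbf{\textit{#1}}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\med}{med}

\begin{document}

\title[Minimal topologies without linearity]
{Minimal topologies on vector lattices without linearity or local solidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Vector lattice, minimal topology, unbounded order convergence, order topology, topological lattice.}
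\subjclass[2020]{Primary: 46A40. Secondary: 06B30, 06F30}

\begin{abstract}
M.~A.~Taylor proved that a Hausdorff locally solid topology on an Archimedean vector lattice is minimal iff it is $uo$-Lebesgue iff it is Lebesgue and unbounded. We prove the same theorem for the class of all Hausdorff topologies in which the lattice operations are continuous. No relation to the vector space structure is assumed: linearity and local solidity become part of the conclusion. Even among Hausdorff topologies with separately continuous lattice operations there is at most one minimal topology, and it is linear and locally solid. It exists if and only if the order topology is Hausdorff. No completeness or countability assumptions are made. We give examples showing that the remaining hypotheses cannot be omitted, and we answer a question of Taylor on disjoint sequences.
\end{abstract}

\maketitle

\section{Preliminaries}

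The letter $X$ always denotes an Archimedean vector lattice. We write $x_\alpha\xrightarrow{o}x$ if there is a net $y_\beta\downarrow0$ such that each $y_\beta$ dominates a tail of $(\abs{x_\alpha-x})$, and $x_\alpha\xrightarrow{uo}x$ if $\abs{x_\alpha-x}\wedge u\xrightarrow{o}0$ for each $u\in X_+$. By a \emph{topology on $X$} we mean an arbitrary topology on the set $X$. A \term{locally solid} topology is a linear topology with a base of solid neighbourhoods at zero.

\begin{defn}
A topology $\tau$ on $X$ is
\begin{enumerate}
\item \term{jointly continuous} if $\vee,\wedge\colon X\times X\to X$ are continuous;
\item \term{separately continuous} if $x\mapsto x\vee a$ and $x\mapsto x\wedge a$ are continuous for each $a\in X$;
\item \term{regular} if each point has a base of closed neighbourhoods;
\item \term{Lebesgue} if $x_\alpha\xrightarrow{o}x$ implies $x_\alpha\xrightarrow{\tau}x$;
\item \term{$uo$-Lebesgue} if $x_\alpha\xrightarrow{uo}x$ implies $x_\alpha\xrightarrow{\tau}x$.
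\end{enumerate}
\end{defn}

Locally solid topologies are jointly continuous and regular. The converse fails even for linear topologies, as the Sobolev space $H^1(0,1)$ shows.

For locally solid $\tau$, the topology $u\tau$ of \cite{Tay} is the one in which $x_\alpha\to x$ means that $\abs{x_\alpha-x}\wedge u\xrightarrow{\tau}0$ for all $u\in X_+$, and $\tau$ is called unbounded if $\tau=u\tau$. Our starting point is Theorem~6.4 of \cite{Tay}, which builds on work of Labuda \cite{Lab} and Conradie \cite{Con}:

\begin{theorem}\label{taylor}
For a Hausdorff locally solid topology $\tau$ on $X$, TFAE:
\begin{enumerate}
\item $\tau$ is $uo$-Lebesgue;
\item $\tau$ is Lebesgue and unbounded;
\item $\tau$ is minimal among Hausdorff locally solid topologies.
\end{enumerate}
\end{theorem}

The theory has since been extended in two directions. Minimal Hausdorff locally solid convergence structures are studied in Section~10 of \cite{BCTW} and in \cite{Bil}, and the operation $\tau\mapsto u\tau$ is carried over to lattice uniformities in \cite{ACW2}. The first extension keeps addition and solidity, and the second keeps a uniform structure. We will assume none of these. Our main result, Theorem~\ref{main}, implies that ``locally solid'' can be replaced by ``jointly continuous'' in both places where it occurs in Theorem~\ref{taylor}, and that the three conditions then force $\tau$ to be locally solid. It also covers separately continuous topologies.

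We use the following standard facts; see \cite{AB} for these and for undefined terms. The linear and lattice operations preserve order convergence and $uo$-convergence, and the two convergences agree on order bounded nets. A sum of solid sets is solid. A locally solid topology is generated by its continuous Riesz pseudonorms (\cite[Theorem~2.28]{AB}). Every band $B$ satisfies $B=B^{dd}$. If $J$ is an order dense ideal and $x\ge0$, then $(x-v)^+\downarrow0$ as $v$ increases through $J_+$. Disjoint sequences are $uo$-null (\cite[Corollary~3.6]{GTX}). Finally, the following well-known lemma will take the place of order completeness.

\begin{lemma}\label{gap}
Let $(s_n)$ be an increasing sequence in $X$ whose set $W$ of upper bounds is non-empty. Then $\{w-s_n: w\in W,\ n\in\mathbb N\}\downarrow0$.
\end{lemma}
\begin{proof}
The set is directed downwards. If $c\ge0$ is a lower bound, then $W-c\subseteq W$. Thus $kc\le w-s_1$ for all $w\in W$ and $k\in\mathbb N$, so $c=0$.
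\end{proof}

\section{Basic results on unbounded topologies}

For $a\le b$ in $X$, the \term{truncation} $T_{a,b}\colon X\to[a,b]$ is defined by
\[
T_{a,b}x=(x\vee a)\wedge b=(x\wedge b)\vee a.
\]
It preserves $\vee$ and $\wedge$, and it is the identity on $[a,b]$. For $x,y\in X$ and $u\in X_+$ we have
\begin{equation}\label{trunc}
\abs{T_{a,b}y-T_{a,b}x}\le\abs{y-x}\wedge(b-a),\qquad
\abs{T_{x-u,x+u}y-x}=\abs{y-x}\wedge u.
\end{equation}

\begin{defn}
Let $\tau$ be a topology on $X$ and $\mathcal F$ a family of truncations. We denote by $\tau_{\mathcal F}$ the initial topology of the maps $T\colon X\to(X,\tau)$, $T\in\mathcal F$. When $\mathcal F$ consists of all truncations, we write $u\tau$ for $\tau_{\mathcal F}$. We call $\tau$ \term{unbounded} if $\tau=u\tau$.
\end{defn}

By \eqref{trunc}, this agrees with the earlier definition when $\tau$ is locally solid. Truncations are used in the same way for lattice uniformities in \cite{ACW2}.

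\begin{lemma}\label{initial}
Let $\tau$ be a Hausdorff separately continuous topology, and let $\mathcal F$ be a family of truncations that separates the points of $X$.
\begin{enumerate}
\item $\tau_{\mathcal F}$ is Hausdorff, separately continuous and coarser than $\tau$. If $\tau$ is jointly continuous, or regular, then so is $\tau_{\mathcal F}$. All of this applies to $u\tau$.
\item $u\tau$ agrees with $\tau$ on order intervals, and $u\tau$ is unbounded.
\item If $\tau$ is Lebesgue, then $u\tau$ is $uo$-Lebesgue.
\end{enumerate}
\end{lemma}
\begin{proof}
A net $(x_\alpha)$ converges to $x$ in $\tau_{\mathcal F}$ iff $Tx_\alpha\xrightarrow{\tau}Tx$ for all $T\in\mathcal F$. Truncations are $\tau$-continuous and preserve $\vee$ and $\wedge$, and initial topologies inherit regularity. The family of all truncations separates points, since $T_{x\wedge y,x\vee y}$ fixes $x$ and $y$. This gives (1). The topologies $u\tau\subseteq\tau$ agree on $[a,b]$ because $T_{a,b}$ is the identity there. Since truncations take values in order intervals, it follows that $uu\tau=u\tau$. Part (3) follows from \eqref{trunc}.
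\end{proof}

\begin{proposition}\label{minleb}
Suppose $\tau$ is minimal among Hausdorff separately continuous topologies, or minimal among Hausdorff jointly continuous topologies. Then $\tau$ is $uo$-Lebesgue.
\end{proposition}
\begin{proof}
Let $x_\alpha\xrightarrow{uo}x$, and let $\mathcal F$ be the family of truncations $T$ such that $Tx_\alpha=Tx$ eventually. Clearly $x_\alpha\to x$ in $\tau_{\mathcal F}$. If $\mathcal F$ separates points, then $\tau_{\mathcal F}=\tau$ by Lemma~\ref{initial} and minimality, and we are done.

The assertion that $\mathcal F$ separates points does not involve $\tau$, and the set of truncations is invariant under conjugation by translations and by $y\mapsto-y$. So we may assume that $x=0$ and that the two points $y,z$ to be separated satisfy $y^+\ne z^+$. Put $b=y^+\vee z^+$. Choose $a_\beta\downarrow0$ such that each $a_\beta$ dominates a tail of $(\abs{x_\alpha}\wedge b)$. Replacing $a_\beta$ by $a_\beta\wedge b$, we may assume $a_\beta\le b$. For each $\beta$ we eventually have
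\[
T_{a_\beta,b}x_\alpha=(x_\alpha\wedge b)\vee a_\beta=a_\beta=T_{a_\beta,b}0,
\]
so $T_{a_\beta,b}\in\mathcal F$. Moreover, $T_{a_\beta,b}y=y^+\vee a_\beta\downarrow y^+$, and likewise $T_{a_\beta,b}z\downarrow z^+$. Hence some $T_{a_\beta,b}$ separates $y$ from $z$.
\end{proof}

\section{The order topology}

A set $U\subseteq X$ is \term{$o$-open} if every net that order converges to a point of $U$ is eventually in $U$. These sets form the \term{order topology} $\tau_o$. The \term{$uo$-open} sets and the topology $\tau_{uo}$ are defined in the same way. Thus $\tau$ is Lebesgue iff $\tau\subseteq\tau_o$, and $uo$-Lebesgue iff $\tau\subseteq\tau_{uo}$. A map $X\to X$ that preserves order convergence is $\tau_o$-continuous, and similarly for $\tau_{uo}$. In particular, both topologies are translation invariant and separately continuous.

The order topology can fail to be Hausdorff or linear; see \cite[Example~10.7]{OTW} for $C[0,1]$. In this section we construct a Hausdorff locally solid topology from the sole assumption that $\tau_o$ is Hausdorff. The model is the theorem of Balcar, G{\l}\'owczy\'nski and Jech \cite{BGJ} that a complete Boolean algebra with the countable chain condition and a Hausdorff sequential topology carries a strictly positive Maharam submeasure. We need neither completeness nor a chain condition.

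Let $\mathcal V$ be the family of solid $o$-open sets containing $0$. It contains $X$ and is closed under finite intersections.

\begin{lemma}\label{separate}
Let $e>0$. If $0$ and $e$ lie in disjoint $o$-open sets, then $e\notin V+V$ for some $V\in\mathcal V$.
\end{lemma}
\begin{proof}
Suppose $e\in V+V$ for all $V\in\mathcal V$. We claim that every $o$-open set $O\ni0$ contains elements $x,y\in[0,e]$ with $x\vee y=e$. Put
\[
P=\{v\in X_+:(2v)\wedge e\in O\},\qquad V=\{z:\abs z\le v\text{ for some }v\in P\}.
\]
Then $V$ is solid and contains $0$. If $z_\alpha\xrightarrow{o}z$ and $\abs z\le v\in P$, then $v\vee\abs{z_\alpha}\xrightarrow{o}v$. Hence $v\vee\abs{z_\alpha}\in P$ eventually, and so $z_\alpha\in V$ eventually. Thus $V\in\mathcal V$, and there are $v_1,v_2\in P$ with $e\le v_1+v_2\le(2v_1)\vee(2v_2)$. The elements $x=(2v_1)\wedge e$ and $y=(2v_2)\wedge e$ prove the claim.

Let $U\ni0$ and $W\ni e$ be disjoint $o$-open sets, and put $s_0=0$. Given $s_n\in U\cap[0,e]$, apply the claim to $\{z:s_n\vee z\in U\}$. We obtain $x_n,y_n\in[0,e]$ with $x_n\vee y_n=e$ such that
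\[
s_{n+1}:=s_n\vee x_n\in U\quad\text{and}\quad w_n:=s_n\vee y_n\in U.
\]
If $m>n$, then $w_m\ge s_m\ge x_n$ and $w_n\ge y_n$, so $w_m\vee w_n=e$. Therefore $(e-w_n)$ is an order bounded disjoint sequence, and $w_n\xrightarrow{o}e$. So $w_n\in U\cap W$ for large $n$, a contradiction.
\end{proof}

The next lemma, including the choice of the sets $V_n$ in its proof, is adapted from \cite[Lemma~4.11]{BGJ}.

\begin{lemma}\label{four}
For every $U\in\mathcal V$ and $e\in X_+$ there is $V\in\mathcal V$ such that
\[
(V+V+V+V)\cap[0,e]\subseteq U+U.
\]
\end{lemma}
\begin{proof}
Suppose not, and put $V_1=U$. Given $V_n\in\mathcal V$, choose $b_n\in[0,e]$ that lies in $V_n+V_n+V_n+V_n$ but not in $U+U$. By Riesz decomposition and solidity, $b_n=x_n^1+x_n^2+x_n^3+x_n^4$ with $x_n^i\in V_n\cap[0,e]$. Define
\[
V_{n+1}=\{z:\abs z+x_n^i\in V_n\text{ for }i=1,2,3,4\}\in\mathcal V.
\]
For any $N$ and any $i_1,\dots,i_N\in\{1,2,3,4\}$, downward induction on $n$ gives $x_n^{i_n}+\dots+x_N^{i_N}\in V_n$. In particular,
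\begin{equation}\label{sums}
x_1^{i_1}+\dots+x_N^{i_N}\in U.
\end{equation}

We now choose integers $0=m_0<m_1<\dots<m_4$ and $q_1,\dots,q_4\in X_+$ such that, for each $i$,
\begin{equation}\label{blocks}
q_1+\dots+q_i\in U,\qquad x_n^i\le q_i+\sum_{m_{i-1}<j\le m_i}x_j^i\quad\text{for all }n>m_{i-1}.
\end{equation}
Suppose this has been done below $i$, so that $q:=q_1+\dots+q_{i-1}\in U$ (with $q=0$ if $i=1$). The sequence $s_m=\bigvee_{m_{i-1}<j\le m}x_j^i$, $m>m_{i-1}$, is increasing and bounded by $e$. Since $U$ is $o$-open, Lemma~\ref{gap} gives an upper bound $w$ of this sequence and an index $m_i$ with $q+w-s_{m_i}\in U$. Then $q_i=w-s_{m_i}$ satisfies \eqref{blocks}.

For $n>m_4$, adding the inequalities in \eqref{blocks} yields
\[
0\le b_n\le\sum_{i=1}^4q_i+\sum_{i=1}^4\ \sum_{m_{i-1}<j\le m_i}x_j^i.
\]
The first sum lies in $U$ by \eqref{blocks}, and the double sum lies in $U$ by \eqref{sums}. As $U+U$ is solid, $b_n\in U+U$, a contradiction.
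\end{proof}

\begin{theorem}\label{exist}
The sets
\[
N(V,e)=\{x\in X:\abs x\wedge e\in V+V\},\qquad V\in\mathcal V,\ e\in X_+,
\]
form a base at zero for an unbounded, $uo$-Lebesgue, locally solid topology $\tau_m$ on $X$. Moreover, TFAE:
\begin{enumerate}
\item some Hausdorff topology on the set $X$ is Lebesgue;
\item $\tau_o$ is Hausdorff;
\item $\tau_m$ is Hausdorff.
\end{enumerate}
\end{theorem}
\begin{proof}
The sets $N(V,e)$ are solid, hence balanced, and
\[
N(V\cap V',e\vee e')\subseteq N(V,e)\cap N(V',e').
\]
Every $uo$-null net is eventually in $N(V,e)$. Applying this to $(x/n)$ shows that $N(V,e)$ is absorbing. Given $U\in\mathcal V$ and $e\in X_+$, take $V$ from Lemma~\ref{four}. If $x,y\in N(V,e)$, then
\[
\abs{x+y}\wedge e\le\abs x\wedge e+\abs y\wedge e\in V+V+V+V.
\]
The last set is solid, so $\abs{x+y}\wedge e\in U+U$. Thus $N(V,e)+N(V,e)\subseteq N(U,e)$. It follows that the sets $N(V,e)$ form a base at zero for a locally solid $uo$-Lebesgue topology. It is unbounded because $x\in N(V,e)$ iff $\abs x\wedge e\in N(V,e)$.

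The implications (3)$\Rightarrow$(1)$\Rightarrow$(2) are clear. Assume (2) and let $x\ne0$. By Lemma~\ref{separate} there is $V\in\mathcal V$ with $\abs x\notin V+V$, that is, $x\notin N(V,\abs x)$. This proves (3).
\end{proof}

We keep the notation $\tau_m$ for the rest of the paper.

\section{Separately continuous Lebesgue topologies}

By \cite[Theorem~4.22]{AB}, Hausdorff locally solid Lebesgue topologies agree on order intervals. One half of this comparison needs only separate continuity. The set $S$ in the proof is a version of the set of almost eventual upper bounds used in \cite{Bil}.

\begin{theorem}\label{lower}
If $\tau$ is Hausdorff, separately continuous and Lebesgue, then $\tau_m\subseteq\tau$.
\end{theorem}
\begin{proof}
Suppose first that $0\le x_\alpha\le e$ and $x_\alpha\xrightarrow{\tau}0$. Let $\rho$ be a $\tau_m$-continuous Riesz pseudonorm. We show that $\rho(x_\alpha)\to0$. Define
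\[
\varphi(s)=\limsup_\alpha\rho\bigl((x_\alpha-s)^+\bigr)\quad(s\in X_+),\qquad S=\{s\in X_+:\varphi(s)=0\}.
\]
The function $\varphi$ is finite and decreasing. The set $S$ contains $e$, and it is closed under $\wedge$ because $(x-s\wedge t)^+\le(x-s)^++(x-t)^+$. From $x_\alpha\le s+(x_\alpha-s)^+$ we get $\varphi(0)\le\rho(s)$ for $s\in S$. Since $\tau_m$ is Lebesgue, it suffices to prove that $S\downarrow0$.

If not, $S$ has a lower bound $c>0$. Choose disjoint $\tau$-open sets $U\ni0$ and $W\ni c$. The set $G=\{x:x\wedge c\in U\}$ is $\tau$-open and contains $s_0:=0$. Given $s_k\in G\cap[0,e]$, we have $s_k\vee x_\alpha\xrightarrow{\tau}s_k$. So we can choose $\alpha$ such that $s_{k+1}:=s_k\vee x_\alpha$ lies in $G$ and
\[
\rho(s_{k+1}-s_k)=\rho\bigl((x_\alpha-s_k)^+\bigr)\ge\varphi(s_k)-2^{-k}.
\]
By Lemma~\ref{gap}, $s_{k+1}-s_k\xrightarrow{o}0$, and therefore $\varphi(s_k)\to0$. Consequently, every upper bound $w$ of $(s_k)$ belongs to $S$. Then $w\ge c$, so that
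\[
0\le c-s_k\wedge c=(c-s_k)^+\le w-s_k.
\]
By Lemma~\ref{gap} again, $s_k\wedge c\xrightarrow{o}c$. As $\tau$ is Lebesgue, $s_k\wedge c\in W$ for large $k$. But $s_k\wedge c\in U$ for all $k$, a contradiction.

Now let $x_\alpha\xrightarrow{\tau}x$ be arbitrary, and fix $e\in X_+$. The images of $\tau$ under the maps $y\mapsto y-x$ and $y\mapsto x-y$ are again Hausdorff, separately continuous and Lebesgue. The nets
\[
(x_\alpha-x)^+\wedge e=T_{x,x+e}x_\alpha-x,\qquad (x-x_\alpha)^+\wedge e=x-T_{x-e,x}x_\alpha
\]
lie in $[0,e]$ and are null in the first and second of these topologies, respectively. By the first part, both are $\tau_m$-null. Hence $\abs{x_\alpha-x}\wedge e\xrightarrow{\tau_m}0$. Since $\tau_m$ is unbounded, $x_\alpha\xrightarrow{\tau_m}x$.
\end{proof}

\section{The $uo$-Lebesgue property}

In this section we assume that $\tau_m$ is Hausdorff, and we look for the opposite inclusion. The difficulty is that a $uo$-open set need not be $\tau_m$-open (Example~\ref{ex1}). We will show that it becomes a $\tau_m$-neighbourhood once we take either order limits or medians of its elements.

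For a $\tau_m$-continuous Riesz pseudonorm $\rho$, the ideal $N_\rho=\{x:\rho(x)=0\}$ is a band, because $\tau_m$ is Lebesgue. The \term{carrier} of $\tau_m$ is $C=\bigcup_\rho N_\rho^d$, the union being taken over all such $\rho$. It is an ideal, since $N_\rho^d\cup N_{\rho'}^d\subseteq N_{\rho+\rho'}^d$. It is also order dense. Indeed, if $x>0$ then $x\notin N_\rho=N_\rho^{dd}$ for some $\rho$, so $x\wedge\abs y>0$ for some $y\in N_\rho^d$.

The next lemma is a form of the known principle that topological convergence inside the carrier produces $uo$-convergent sequences; compare \cite{KT} and \cite{DdJ}.

\begin{lemma}\label{carrier}
If $O$ is $uo$-open and $0\in O$, then $N\cap C\subseteq O$ for some solid $\tau_m$-neighbourhood $N$ of zero.
\end{lemma}
\begin{proof}
Otherwise we can inductively choose $z_n\in C\setminus O$ and $\tau_m$-continuous Riesz pseudonorms $\rho_n$ such that $z_n\in N_{\rho_n}^d$ and $\rho_k(z_n)<2^{-n}$ for $k<n$. We obtain a contradiction by showing that $z_n\xrightarrow{uo}0$.

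Fix $u\in X_+$, and let $D$ be the set of elements that dominate a tail of $(\abs{z_n}\wedge u)$. It contains $u$ and is directed downwards. We must show that any lower bound $c\ge0$ of $D$ is zero. Fix $m$ and put $s_n=\bigvee_{j=m}^n(\abs{z_j}\wedge u)$ for $n\ge m$. Every upper bound $w$ of $(s_n)$ lies in $D$, so
\begin{equation}\label{bc}
c\le s_n+(w-s_n).
\end{equation}
For $k<m$ this gives $\rho_k(c)\le2^{1-m}+\rho_k(w-s_n)$, whence $\rho_k(c)\le2^{1-m}$ by Lemma~\ref{gap}. As $m$ is arbitrary, $\rho_k(c)=0$ for all $k$. So $c$ is disjoint from every $z_k$, and therefore from every $s_n$. Now \eqref{bc} gives $c\le w-s_n$ for all $w$ and $n$, and $c=0$ by Lemma~\ref{gap}.
\end{proof}

The \term{median} of $a,b,c\in X$ is
\[
\med(a,b,c)=(a\wedge b)\vee(a\wedge c)\vee(b\wedge c)=(a\vee b)\wedge(a\vee c)\wedge(b\vee c).
\]
It commutes with translations. If $a,b,c$ are pairwise disjoint, then the first expression is $\le0$ and the second is $\ge0$, so the median is $0$.

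\begin{theorem}\label{median}
Let $O$ be $uo$-open and $x\in O$. There is a $\tau_m$-neighbourhood $N$ of $x$ such that every $y\in N$ is both
\begin{enumerate}
\item the order limit of a net in $O$, and
\item the median of three elements of $O$.
\end{enumerate}
\end{theorem}
\begin{proof}
By translation we may assume $x=0$. Take $N$ from Lemma~\ref{carrier} and fix $y\in N$. For $v\ge0$ write $T_v=T_{-v,v}$ and $R_vz=z-T_vz$, so that
\[
\abs{T_vz}=\abs z\wedge v,\qquad\abs{R_vz}=(\abs z-v)^+.
\]
Since $C$ is an order dense ideal, $R_vz\xrightarrow{o}0$ as $v$ increases through $C_+$. For $u\in C_+$ we have $T_uy\in N\cap C\subseteq O$, and $T_uy\xrightarrow{o}y$. This proves (1).

Next we claim:
\begin{equation}\label{claim}
\text{for each }u\in C_+\text{ there is }d\in C\text{ with }y+d\in O\text{ and }\abs d\le(\abs y-u)^+.
\end{equation}
To see this, put $r=R_uy$. As $v$ increases through $C_+$,
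\[
y-T_vr=T_uy+R_vr\xrightarrow{o}T_uy\in O,
\]
so $d=-T_vr$ works for large $v$.

We now show by induction on $k$ that there are pairwise disjoint $d_1,\dots,d_k\in C$ with $y+d_i\in O$ for all $i$. The case $k=1$ follows from \eqref{claim}. Suppose $d_1,\dots,d_k$ are given. Since $\abs{d_i-R_{\abs y/n}d_i}\le\abs y/n$ and $O$ is $uo$-open, we can fix $n\in\mathbb N$ such that the elements $d_i'=R_{\abs y/n}d_i$ satisfy $y+d_i'\in O$ for all $i\le k$. They lie in $C$ and are pairwise disjoint, because $\abs{d_i'}\le\abs{d_i}$. Let $d_{k+1}'$ be given by \eqref{claim} with $u=n(\abs{d_1}+\dots+\abs{d_k})$. For $i\le k$,
\[
\abs{d_{k+1}'}\le(\abs y-n\abs{d_i})^+\quad\text{and}\quad n\abs{d_i'}=(\abs y-n\abs{d_i})^-,
\]
so $d_{k+1}'\perp d_i'$. This completes the induction.

Taking $k=3$, we get $\med(y+d_1,y+d_2,y+d_3)=y+\med(d_1,d_2,d_3)=y$, which proves (2).
\end{proof}

\begin{corollary}\label{upper}
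If a $uo$-Lebesgue topology $\tau$ is regular or jointly continuous, then $\tau\subseteq\tau_m$.
\end{corollary}
\begin{proof}
Let $G$ be $\tau$-open and $x\in G$. In the regular case, choose a $\tau$-open $O\ni x$ with $\overline O^{\tau}\subseteq G$. Then $G$ contains all order limits of nets in $O$. In the jointly continuous case, use $\med(x,x,x)=x$ to choose a $\tau$-open $O\ni x$ with $\med(O,O,O)\subseteq G$. In both cases $O$ is $uo$-open, so $G$ contains a $\tau_m$-neighbourhood of $x$ by Theorem~\ref{median}.
\end{proof}

The regular case uses no continuity of the lattice operations. Applied to initial topologies, it shows that a map from $X$ into a regular space is $\tau_m$-continuous iff it carries $uo$-convergence to convergence.

\section{Minimal topologies}

We can now prove the main result.

\begin{theorem}\label{main}
Let $X$ be an Archimedean vector lattice and $\tau$ a Hausdorff separately continuous topology on $X$. TFAE:
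\begin{enumerate}
\item $\tau$ is $uo$-Lebesgue, and it is regular or jointly continuous;
\item $\tau$ is Lebesgue and unbounded, and it is regular or jointly continuous;
\item $\tau$ is minimal among Hausdorff separately continuous topologies;
\item $\tau$ is jointly continuous and minimal among Hausdorff jointly continuous topologies;
\item $\tau$ is linear, locally solid, and minimal among Hausdorff locally solid topologies;
\item $\tau=\tau_m$.
\end{enumerate}
Such a topology exists if and only if the order topology of $X$ is Hausdorff.
\end{theorem}
\begin{proof}
(6)$\Rightarrow$(2) is contained in Theorem~\ref{exist}, and (2)$\Rightarrow$(1) follows from Lemma~\ref{initial}(3).

(1)$\Rightarrow$(6): Since $\tau$ is Hausdorff and Lebesgue, $\tau_m$ is Hausdorff by Theorem~\ref{exist}. Theorem~\ref{lower} and Corollary~\ref{upper} give $\tau_m\subseteq\tau\subseteq\tau_m$.

(6)$\Rightarrow$(3), (4), (5): A Hausdorff separately continuous topology coarser than $\tau_m$ is Lebesgue, so it equals $\tau_m$ by Theorem~\ref{lower}. This is (3). Since $\tau_m$ is locally solid, (4) and (5) follow.

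(3)$\Rightarrow$(6) and (4)$\Rightarrow$(6): By Proposition~\ref{minleb}, $\tau$ is Lebesgue. By Theorems~\ref{exist} and~\ref{lower}, $\tau_m$ is a Hausdorff jointly continuous topology coarser than $\tau$. Minimality gives $\tau=\tau_m$.

(5)$\Rightarrow$(1) is part of Theorem~\ref{taylor}. The last assertion follows from (6) and Theorem~\ref{exist}.
\end{proof}

Condition (3) adds to Theorem~\ref{taylor} even for locally solid topologies. For instance, on $L_p[0,1]$, $0\le p\le\infty$, every Hausdorff topology strictly coarser than that of convergence in measure makes one of the maps $f\mapsto f\vee g$, $f\mapsto f\wedge g$ discontinuous.

We also obtain \cite[Theorem~4.22]{AB} without linearity.

\begin{corollary}
Let $\tau$ be a Hausdorff Lebesgue topology that is jointly continuous, or separately continuous and regular. Then $u\tau=\tau_m$. In particular, all such topologies agree on order intervals.
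\end{corollary}
\begin{proof}
By Lemma~\ref{initial}, $u\tau$ satisfies Theorem~\ref{main}(1) and agrees with $\tau$ on order intervals.
\end{proof}

\begin{remark}
If $X$ has the countable sup property, then ``regular or jointly continuous'' may be deleted from (1) and (2). Indeed, each $x\ge0$ is then the supremum of a sequence $v_n\in N_{\rho_n}^d$, so $x\in N_\rho^d$ for $\rho=\sum_n2^{-n}\min(\rho_n,1)$. Hence $C=X$, and Lemma~\ref{carrier} gives $\tau_{uo}=\tau_m$ (compare \cite{DdJ}). This replaces Corollary~\ref{upper} in the proof.
\end{remark}

\section{Examples}

Let $\lambda$ be Lebesgue measure on $[0,1]$ and let $r_1,r_2,\dots$ be the Rademacher functions. We write $L_0=L_0[0,1]$ and $\|f\|=\int\abs f\wedge\one\,d\lambda$.

We first show that, in general, ``regular or jointly continuous'' cannot be deleted from Theorem~\ref{main}(1) or (2). For related comparisons of the order topology with convergence in measure, see \cite{ACW1}.

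\begin{example}\label{ex1}
Let $I$ be the set of measurable $A\subseteq[0,1]$ with $\lambda(A)>0$, and let $X=(L_0)^I\times L_0$. Coordinatewise convergence in measure is Hausdorff, locally solid and $uo$-Lebesgue, so it is $\tau_m$. Let $K_n$ be the set of pairs $(y,\one_E)\in X$ such that, for each $A\in I$,
\[
\text{either}\quad y(A)=r_n,\qquad\text{or}\quad y(A)=0\ \text{ and }\ \lambda(E\cap A)\ge\lambda(A)/n.
\]
Each $K_n$ is $\tau_m$-closed, contains $(0,\one)$ and does not contain $0$. Put $K=\bigcup_nK_n$.

Given a finite $F\subseteq I$ and $n\in\mathbb N$, there is $(y,\one_E)\in K_n$ with $y=0$ on $F$ and $\lambda(E)\le\abs F/n$. Hence $0$ lies in the $\tau_m$-closure of $K$.

However, $K$ is $\tau_{uo}$-closed. Suppose $(y_\alpha,\one_{E_\alpha})\in K_{n_\alpha}$ and $(y_\alpha,\one_{E_\alpha})\xrightarrow{uo}(y,f)$. If $n_\alpha=n$ frequently for some $n$, then $(y,f)\in K_n$. Otherwise $n_\alpha\to\infty$. The functions $0,r_1,r_2,\dots$ are at mutual distance at least $\frac12$, so for each $A\in I$ the convergent net $(y_\alpha(A))$ is eventually constant. Since $n_\alpha\to\infty$, the constant is $0$. Thus $y=0$, and for each $A\in I$ we eventually have $\lambda(E_\alpha\cap A)>0$. It follows that any $g$ dominating a tail of $(\one_{E_\alpha})$ satisfies $\lambda\{g<1\}=0$. As $\one_{E_\alpha}\xrightarrow{o}f$, we get $f=\one$, and again $(y,f)\in K$.

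By Lemma~\ref{initial}, $\tau=u(\tau_{uo})$ is Hausdorff, separately continuous, unbounded and $uo$-Lebesgue. It agrees with $\tau_{uo}$ on the order bounded set $K\cup\{0\}$, so $\tau\ne\tau_m$.
\end{example}

Next, separate continuity cannot be replaced by closedness of the positive cone, even for linear topologies. That $L_0$ has a strictly coarser Hausdorff linear topology is classical (see \cite{KS}); the point here is that the cone can be kept closed.

\begin{example}
On $L_0$ put $H_n=\operatorname{span}\{r_k:k>n\}$ and $p_n(f)=\inf_{h\in H_n}\|f-h\|$. These $F$-seminorms generate a linear, hence regular, topology $\sigma\subseteq\tau_m$. It is $uo$-Lebesgue, and $\sigma\ne\tau_m$ because $r_k\xrightarrow{\sigma}0$.

Suppose $f\not\ge0$. Choose $\delta\in(0,1)$ such that $A=\{f\le-\delta\}$ has positive measure. Choose $n$ and a union $B$ of dyadic intervals of length $2^{-n}$ with $\lambda(A\triangle B)\le\lambda(A)/6$. Each $h\in H_n$ is symmetric and independent of $B$, so
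\[
\lambda(A\cap\{h\le0\})\ge\lambda(B)/2-\lambda(A\triangle B)\ge\lambda(A)/4.
\]
If $g\ge0$, then $g-f-h\ge\delta$ on this set. Hence $p_n(g-f)\ge\delta\lambda(A)/4$ for all $g\ge0$. So the positive cone is $\sigma$-closed, and in particular $\sigma$ is Hausdorff.
\end{example}

Conditions (1)--(4) of Theorem~\ref{main} can be phrased in terms of the order alone, but their equivalence does not extend to all infinitely distributive lattices.

\begin{example}
Let $L$ consist of the finite subsets of $\mathbb N$, ordered by inclusion, together with a chain $t_1>t_2>\cdots$ placed above all of them. This is a bounded distributive lattice. An increasing net with a supremum, or a decreasing net with an infimum, is eventually constant. Hence $L$ is infinitely distributive, and its discrete topology is jointly continuous, Lebesgue and unbounded. It is not minimal: give the finite sets the topology of pointwise convergence, and take the topological sum with the discrete space $\{t_k\}$.
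\end{example}

\begin{question}
Are conditions (2), (3) and (4) of Theorem~\ref{main} equivalent in every complete infinitely distributive lattice?
\end{question}

The proof of Theorem~\ref{taylor} in \cite{Tay} rests on the fact that a Hausdorff locally solid Lebesgue topology is unbounded as soon as all disjoint sequences are null. Question~4.5 of \cite{Tay} asks whether $\tau$ and $u\tau$ still agree, at least on sequences, without the Lebesgue property. They need not.

\begin{example}
Let $(e_n)$ be the unit vectors of $c_{00}$, and let $X$ be the vector lattice of functions on $c_{00}$ generated by the coordinate functionals $\delta_n$. Each $f\in X$ is a continuous positively homogeneous function of finitely many coordinates. Let $\tau$ be the Hausdorff locally solid topology generated by the Riesz seminorms $f\mapsto\abs{f(t)}$, $t\in c_{00}$, together with $p(f)=\max_n\abs{f(e_n)}$.

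Let $(f_m)$ be a disjoint sequence; we show that it is $\tau$-null. At each point at most one $f_m$ is non-zero, so only $p$ needs attention. We may assume $f_1\ne0$. Suppose $f_1$ depends only on the first $k$ coordinates and $f_1(t)\ne0$. For $n>k$ and $\varepsilon>0$ we have $f_1(e_n+\varepsilon t)=\varepsilon f_1(t)\ne0$. So $f_m(e_n+\varepsilon t)=0$ for $m>1$, and letting $\varepsilon\to0$ gives $f_m(e_n)=0$. Hence $p(f_m)=\max_{n\le k}\abs{f_m(e_n)}=0$ for all large $m$.

On the other hand, for $u\in X_+$ the sequence $(\abs{\delta_n}\wedge u)$ is pointwise null, and $p(\abs{\delta_n}\wedge u)=1\wedge u(e_n)=0$ for large $n$. Thus $\delta_n\xrightarrow{u\tau}0$, although $p(\delta_n)=1$ for all $n$.
\end{example}

\end{document}
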